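# A short proof of the level-crossing theorem for fractional Brownian motion, for every Hurst index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Łochowski, Matsuda and Perkowski proved that, for Hurst index $H<1/2$, the normalised upcrossing numbers of fractional Brownian motion converge almost surely to a multiple of the local time, uniformly in time and level. We give a short proof that uses no stochastic calculus. It works for every $H\in(0,1)$ and gives a polynomial rate. The main observation is that well-separated pieces of the path carry independent Gaussian vertical shifts. Given everything else, their crossing numbers are independent, and Hoeffding's inequality applies.

## 1. The theorem

Let $B$ be a fractional Brownian motion (fBm) with $B_0=0$ and $\mathbb E(B_t-B_s)^2=|t-s|^{2H}$, and let $L_t(x)$ be its local time. Put
$$\gamma=\frac1H-1>0 .$$

An *upcrossing* of $[x,x+\varepsilon]$ by a continuous path $w$ is a time interval $(u,v)$ with $w_u=x$, $w_v=x+\varepsilon$, and $x<w<x+\varepsilon$ on $(u,v)$. Let $U_I(x,\varepsilon;w)$ be the number of upcrossings contained in a compact interval $I$. We omit $w$ when $w=B$, and write $U_t=U_{[0,t]}$. Downcrossing numbers $D$ are defined symmetrically, so $|U-D|\le1$.

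For a locally finite partition $P$ of $\mathbb R$ into intervals, with mesh $|P|$, the $1/H$-variation along the associated Lebesgue partition is
$$V_t(P)=\sum_{[y,z]\in P}(z-y)^{1/H}\,(U_t+D_t)(y,z-y).$$

**Theorem.** *Let $H\in(0,1)$. The limit*
$$c=\lim_{t\to\infty}\frac1t\,\mathbb E\int_{\mathbb R}U_t(x,1)\,dx$$
*exists in $(0,\infty)$. There is $\kappa=\kappa(H)>0$ such that almost surely, for every $T<\infty$, as $\varepsilon\downarrow0$,*
$$\sup_{t\le T,\ a\in\mathbb R}\Big|\varepsilon^\gamma U_t(a,\varepsilon)-\frac c\varepsilon\int_a^{a+\varepsilon}L_t(x)\,dx\Big|=O(\varepsilon^\kappa),\tag{1}$$
$$\sup_{t\le T,\ |P|\le\varepsilon}|V_t(P)-2ct|=O(\varepsilon^\kappa),\tag{2}$$
*with random implied constants. In particular, almost surely, for every $T<\infty$,*
$$\sup_{t\le T,\ a\in\mathbb R}\big|\varepsilon^\gamma U_t(a,\varepsilon)-cL_t(a)\big|\longrightarrow0.\tag{3}$$

### Previous results

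For Brownian motion, convergence at a fixed level is Lévy's downcrossing theorem. The version with one null set for all levels and partitions is due to Chacon, Le Jan, Perkins and Taylor [3]. Lemieux [8] extended it to a class of semimartingales.

For fBm, the best result I know is that of Das, Łochowski, Matsuda and Perkowski [5]. Their main theorem is (3), together with convergence in (2), for $H<1/2$. For all $H$, they also prove that $V_t(P_n)\to2ct$ almost surely, where $P_n$ has endpoints $y+\varepsilon_n\mathbb Z$ for a fixed $y$ and a fixed polynomially decaying sequence $\varepsilon_n$.

Their proof uses the shifted stochastic sewing lemma [10], the Mandelbrot–Van Ness representation, Girsanov's theorem, fractional calculus, and a long chain of estimates for crossing numbers conditioned on the past. I know of no other proof.

Some related work concerns quantities that do not single out a level. The integral $\int U_t(x,\varepsilon)\,dx$ is the upward truncated variation [9]. Picard [11] studied a closely related quantity for fBm, the length of the trimmed tree of the path. Bednorz and Łochowski [1] proved tail bounds for truncated variation. Cont [4] uses Gaussian concentration for the $1/H$-variation along deterministic time grids.

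### What is new

The theorem contains the three main results of [5]. Their constant is $\mathfrak c_H=\lim t^{-1}\mathbb E\int(U_t+D_t)(x,1)\,dx$, which equals $2c$ by symmetry. Their normalisation of the variance is immaterial, since replacing $B$ by $\alpha B$ replaces $c$ by $\alpha^{1/H}c$. Their measurable set of paths $\Omega_H$ is obtained by taking $B$ to be the canonical process.

The uniform statements for $H>1/2$, the almost sure rates, and the method are new. The proof has three parts.

1. The crossing number integrated over all levels is a supremum of affine functions of the path, so it concentrates (§2).
2. Separated time blocks carry independent Gaussian vertical shifts (§3).
3. Averaging over a block's shift turns its crossing number at one level into an integral over levels. Hoeffding's inequality shows that this averaging hardly changes the sum over blocks (§4).

From [5] I keep the use of time blocks and the definition of $c$ by subadditivity. The final passage from a grid to all levels (§5) is the monotonicity argument of [3]. No result of [5] is used.

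### Standard facts used

Besides self-similarity, stationarity of increments and the spectral formula for the covariance of fBm, we use four facts.

* **Local time** [2, 6]. The occupation measure of $B$ on $[0,t]$ has a density $L_t(x)$ that is almost surely jointly continuous. It vanishes outside the range of the path, so it is bounded and uniformly continuous on $[0,T]\times\mathbb R$.
* **Kolmogorov's criterion.** The variable $\Lambda=\sup_{0\le u<v\le1}|B_v-B_u|/(v-u)^{H/2}$ has all moments.
* **The Gaussian Poincaré inequality in $L^p$** (Maurey–Pisier, [12, Theorem 2.2]). If $G$ is a standard Gaussian vector in $\mathbb R^d$, $F:\mathbb R^d\to\mathbb R$ is Lipschitz and $1\le p<\infty$, then $\|F(G)-\mathbb EF(G)\|_p\le C_p\big\||\nabla F(G)|\big\|_p$, with $C_p$ independent of $d$.
* **Hoeffding's inequality** [7]. If $X_1,\dots,X_n$ are independent and $|X_i|\le b$, then $\mathbb P\big(|\sum_i(X_i-\mathbb EX_i)|>\lambda b\sqrt n\big)\le2e^{-\lambda^2/2}$.

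Constants $C$ depend only on $H$ and on their subscripts.

## 2. Crossings integrated over all levels

Distinct upcrossings of $[x,x+\varepsilon]$ are disjoint. So if $I$ is cut into consecutive intervals $I_j$, then
$$0\le U_I(x,\varepsilon)-\sum_jU_{I_j}(x,\varepsilon)\le\#\{\text{cut points }s:\ x<B_s<x+\varepsilon\}.\tag{4}$$

The next identity is the continuous case of [9, Theorem 1]. We include a proof.

**Lemma 1.** *For continuous $w$ and $\eta>0$,*
$$\int U_1(x,\eta;w)\,dx=\sup\sum_{j=1}^k(w_{v_j}-w_{u_j}-\eta),$$
*where the supremum is over finite, possibly empty, families of disjoint intervals $(u_j,v_j)\subset[0,1]$.*

*Proof.* If $w_{u_j}\le x\le w_{v_j}-\eta$, then $(u_j,v_j)$ contains an upcrossing of $[x,x+\eta]$. This gives "$\ge$".

For the converse, cut $[0,1]$ each time $w$ first falls $\eta$ below its maximum since the previous cut, starting from time $0$. By uniform continuity there are finitely many cuts.

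No upcrossing $(u,v)$ of $[x,x+\eta]$ contains a cut $\tau$. Indeed, there is $s<\tau$ with $w_s=w_\tau+\eta$ and $w\ge w_\tau$ on $[s,\tau]$. If $u<\tau<v$, then $w_u=x<w_\tau$. This forces $u<s<v$ and $w_s>x+\eta$, which is impossible.

Each piece $J$ contains at most one upcrossing of $[x,x+\eta]$, since between two of them the path falls by $\eta$. Hence
$$\int U_1(x,\eta;w)\,dx\le\sum_J\big(\max_Jw-\min_Jw-\eta\big)_+ .$$
Within a piece the path never falls by more than $\eta$. So in each piece giving a positive term, the minimum precedes the maximum. The right side is therefore one of the sums in the supremum. ∎

Write $S(\eta)=\int U_1(x,\eta)\,dx$.

**Lemma 2.** *The limit $c$ exists in $(0,\infty)$. For $0<\eta\le1$ and $1\le p<\infty$,*
$$\|\eta^\gamma S(\eta)-c\|_p\le C_p\,\eta^{1-H}.$$

*Proof.* An increment of size at least $\eta$ within $[0,1]$ takes time at least $(\eta/\Lambda)^{2/H}$. So a family in Lemma 1 whose terms are all positive has
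$$k\le(\Lambda/\eta)^{2/H}\tag{5}$$
members. In particular, $S(\eta)\le\Lambda(\Lambda/\eta)^{2/H}$ has all moments.

*The mean.* Let $\mu(t)=\mathbb E\int U_t(x,1)\,dx$, a nondecreasing function. Integrating (4) in $x$ and using stationarity of increments gives
$$\mu(s)+\mu(t)\le\mu(s+t)\le\mu(s)+\mu(t)+1 .$$
By Fekete's lemma, $c=\lim\mu(t)/t$ exists and $\mu(t)\le ct\le\mu(t)+1$. As $0<\mathbb E(B_1-1)_+\le\mu(1)<\infty$, we have $0<c<\infty$. By scaling, $\eta^\gamma\mathbb ES(\eta)=\mu(t)/t$ for $t=\eta^{-1/H}$. Thus
$$|\eta^\gamma\mathbb ES(\eta)-c|\le\eta^{1/H}.$$

*The fluctuation.* For $k\ge1$ deterministic disjoint intervals in $[0,1]$,
$$\operatorname{Var}\sum_{j=1}^k(B_{v_j}-B_{u_j})\le k^{(1-2H)_+}.\tag{6}$$
Indeed, for $H\le1/2$ disjoint increments are nonpositively correlated, so the variance is at most $\sum(v_j-u_j)^{2H}\le k^{1-2H}$. For $H\ge1/2$ they are nonnegatively correlated, so it is at most $\operatorname{Var}B_1=1$.

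Let $S_n$ be the supremum in Lemma 1 with endpoints restricted to $2^{-n}\mathbb Z$. Write the values of $B$ at these points as linear functions of a standard Gaussian vector $G$. Then $S_n=F(G)$, where $F$ is a maximum of finitely many affine functions, one for each family. The squared norm of the gradient of such an affine function is the variance in (6).

Wherever $F$ is differentiable, its gradient is that of any maximising affine function. Choose a maximising family with only positive terms. Then (5) and (6) give, almost surely,
$$|\nabla F(G)|\le(\Lambda/\eta)^{(1/H-2)_+}=(\Lambda/\eta)^{(\gamma-1)_+}.$$
Apply the Poincaré inequality and let $n\to\infty$. Since $S_n\uparrow S(\eta)$, we obtain
$$\eta^\gamma\|S(\eta)-\mathbb ES(\eta)\|_p\le C_p\,\eta^{\min(\gamma,1)}.$$
Both $\min(\gamma,1)$ and $1/H$ are at least $1-H$, so the lemma follows. ∎

## 3. Independent vertical shifts

We split off finitely many smooth bumps from $B$. The Fourier estimate below is of the kind used to prove local nondeterminism, as in [13].

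**Lemma 3.** *There is $\theta=\theta(H)\in(0,1]$ with the following property. Let $\ell>0$, and let $s_i\ge\ell$ be finitely many times, at mutual distances at least $3\ell$. Then fBm can be realised so that*
$$B_t=Y_t+\theta\ell^HZ_i\qquad\text{for all }i\text{ and all }t\in[s_i,s_i+\ell],$$
*where $Y$ is a continuous process and the $Z_i$ are independent standard normal variables, independent of $Y$.*

*Proof.* By scaling, take $\ell=1$. Fix a smooth $\varphi$ supported in $(-1,2)$ and equal to $1$ on $[0,1]$. The functions $\varphi_i=\varphi(\cdot-s_i)$ have disjoint supports and vanish at $0$. It suffices to show that
$$R(s,t)=\mathbb EB_sB_t-\theta^2\sum_i\varphi_i(s)\varphi_i(t)$$
is positive semidefinite. For then we take a centred Gaussian process $Y$ with covariance $R$, independent of the $Z_i$. The process $Y+\theta\sum_iZ_i\varphi_i$ is an fBm. It has a continuous version, and hence so does $Y$.

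Given finitely many real $\alpha_k$ and times $t_k$, put $\Phi(\xi)=\sum_k\alpha_k(e^{\mathrm it_k\xi}-1)$. The spectral formula for fBm states that
$$v:=\operatorname{Var}\sum_k\alpha_kB_{t_k}=C_H\int_{\mathbb R}|\Phi(\xi)|^2|\xi|^{-1-2H}\,d\xi,\qquad C_H>0.$$
Set $\beta_i=\sum_k\alpha_k\varphi_i(t_k)$, $Q=\sum_i\beta_i^2$ and $\psi=\sum_i\beta_i\varphi_i$. We must show that $\theta^2Q\le v$.

Since $\psi(0)=0$, Fourier inversion gives $Q=\sum_k\alpha_k\psi(t_k)=\frac1{2\pi}\int\hat\psi\,\Phi$. By Cauchy–Schwarz, the bound $|\xi|^{1+2H}\le1+\xi^4$, Plancherel's theorem and disjointness of the supports,
$$Q^2\le Cv\int|\hat\psi(\xi)|^2|\xi|^{1+2H}d\xi\le Cv\int\big(\psi^2+(\psi'')^2\big)\le CvQ .$$
So $Q\le Cv$, and any sufficiently small $\theta$ works. ∎

## 4. Crossings at one level

Fix $T\ge1$ and put $M=1+\sup_xL_{T+1}(x)$, which is almost surely finite. For a given $\varepsilon$, define the discrepancy between crossings and occupation time by
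$$\Delta_I(x;w)=\varepsilon^\gamma U_I(x,\varepsilon;w)-\frac c\varepsilon\int_I\mathbf 1_{[x,x+\varepsilon]}(w_s)\,ds .$$
The quantity inside the absolute value in (1) is $\Delta_{[0,t]}(a)$.

An event holds *with overwhelming probability* (w.o.p.) if, for every $p$, it fails with probability at most $C_{p,T}\,\varepsilon^p$, uniformly in all other parameters. An intersection of $\varepsilon^{-O(1)}$ such events again holds w.o.p.

**Proposition.** *There is $\kappa=\kappa(H)\in(0,\min(1,\gamma))$ such that, for each $a\in\mathbb R$, w.o.p.*
$$\sup_{t\le T}|\Delta_{[0,t]}(a)|\le CM\varepsilon^\kappa .$$

*Proof.* **Scales.** Put
$$q=\frac3{1-H},\qquad \nu=\frac{2q+5}H,\qquad \kappa=\frac{\gamma}{2\nu+6},\qquad\lambda=\varepsilon^{-\kappa}.$$
Note that $\kappa q<1$. We may assume that $\varepsilon$ is so small that $\lambda\ge2$. Define $h,\rho,\sigma,\ell$ by
$$h^H=\lambda^q\varepsilon,\qquad\rho=\lambda h^H,\qquad\sigma=\theta\ell^H=\lambda^2\rho .$$
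Here $h\le1$ will be the length of a block, $\rho$ a bound for the oscillation on a block, and $\sigma$ the size of the vertical shifts. The point is that $\varepsilon\ll\rho\ll\sigma$, with ratios that are only small powers of $1/\varepsilon$. Also put
$$m=\lceil3\ell/h\rceil,\qquad b=(1+c)(\rho/\varepsilon)^{2/H}\varepsilon^\gamma .$$
Then $\ell\ge h$ and $m\le C\lambda^{3/H}$. Since $q\gamma=3/H$, we have
$$\frac\sigma h=\lambda^{3-3/H}\varepsilon^{-\gamma}\le\varepsilon^{-\gamma},\qquad mb\le C\lambda^\nu\varepsilon^\gamma=C\lambda^{-3}\varepsilon^{\gamma/2}.\tag{7}$$

**Step 1: good blocks.** For integers $0\le i\le T/h$, let $I_i=[ih,(i+1)h]$ and $f_i(x;w)=\Delta_{I_i}(x;w)$. Call $i$ *good* for $w$ if
$$|w_v-w_u|\le\rho\Big(\frac{|v-u|}h\Big)^{H/2}\ \text{ for all }u,v\in I_i,\qquad\text{and}\qquad\Big|\int f_i(x;w)\,dx\Big|\le\frac h{\lambda^2}.$$
*Both conditions are unchanged when a constant is added to $w$ on $I_i$.*

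For $w=B$, the first condition fails with probability $\mathbb P(\Lambda>\lambda)$. By scaling, $\int f_i(x)\,dx$ has the law of $h(\eta^\gamma S(\eta)-c)$, where $\eta=\varepsilon/h^H$ satisfies $\eta^{1-H}=\lambda^{-3}$. By Lemma 2 and Markov's inequality, the second condition fails with probability at most $C_p\lambda^{-p}$ for every $p$. So w.o.p. all blocks are good for $B$.

If $i$ is good for $w$, then
$$|f_i(x;w)|\le b,\qquad\int|f_i(x;w)|\,dx\le(2c+1)h,\qquad f_i(x;w)=0\ \text{ if }|x-w_{ih}|>2\rho .\tag{8}$$
For the first bound, there are at most $(\rho/\varepsilon)^{2/H}$ upcrossings, as in (5), and $h/\varepsilon\le(\rho/\varepsilon)^{2/H}\varepsilon^\gamma$. The same argument gives $|\Delta_I|\le b$ for every subinterval $I\subset I_i$. The second bound holds because the occupation term of $f_i$ has integral exactly $ch$, so that $\int|f_i|\le\int f_i+2ch$. The last statement holds because $f_i(x;w)=0$ unless $[x,x+\varepsilon]$ meets $w(I_i)$.

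**Step 2: separated blocks.** Let $J$ be a deterministic set of block indices $i\ge m$, at mutual distances at least $m$. Put $N_J=\#\{i\in J:|B_{ih}-a|\le3\lambda\sigma\}$. We claim that w.o.p.
$$\Big|\sum_{i\in J}f_i(a)\Big|\le\frac{Ch}{\lambda^2\sigma}N_J+\lambda b\sqrt{N_J}.\tag{9}$$

This claim concerns only the law of $B$. By Lemma 3 we may therefore assume that $B=Y+\sigma Z_i$ on $I_i$ for each $i\in J$. Then $i\in J$ is good for $B$ exactly when it is good for $Y$, and
$$f_i(a)=f_i(a-\sigma Z_i;Y).$$
*Given $Y$, these variables are independent.* The set
$$A=\{i\in J:\ i\text{ is good},\ |Y_{ih}-a|\le2\lambda\sigma\}$$
is determined by $Y$.

Let $g$ be the $N(0,\sigma^2)$ density, so that $g\le\sigma^{-1}$ and $|g'|\le\sigma^{-2}$. For $i\in A$, compare $g(a-x)$ with the constant $g(a-Y_{ih})$ and use (8):
$$\big|\mathbb E[f_i(a)\mid Y]\big|=\Big|\int f_i(x;Y)\,g(a-x)\,dx\Big|\le\frac1\sigma\cdot\frac h{\lambda^2}+\frac{2\rho}{\sigma^2}(2c+1)h\le\frac{Ch}{\lambda^2\sigma}.$$
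Hoeffding's inequality, applied conditionally on $Y$, now shows that outside an event of probability at most $2e^{-\lambda^2/2}$,
$$\Big|\sum_{i\in A}f_i(a)\Big|\le\frac{Ch}{\lambda^2\sigma}|A|+\lambda b\sqrt{|A|}.$$

W.o.p. all blocks are good and $|Z_i|\le\lambda$ for all $i\in J$. On that event $|A|\le N_J$. Moreover, each $i\in J\setminus A$ then has $|B_{ih}-a|>\lambda\sigma\ge2\rho$, so $f_i(a)=0$ by (8). This proves (9).

**Step 3: summation.** For each integer $n\le T/h$, split $\{i:m\le i<n\}$ into its $m$ residue classes modulo $m$. W.o.p. all blocks are good and (9) holds for all these classes and all $n$. We work on this event.

Let $N(r)=\#\{0\le i\le T/h:|B_{ih}-a|\le r\}$. If $r\ge\rho$, the path stays within $2r$ of $a$ throughout each block counted by $N(r)$. The total time it spends there up to time $T+1$ is at most $4rM$. Hence $N(r)\le4rM/h$, and (7) gives
$$N(\rho)\le4M\lambda^{-2}\varepsilon^{-\gamma},\qquad N(3\lambda\sigma)\le\frac{12M\lambda\sigma}h\le12M\lambda\varepsilon^{-\gamma}.\tag{10}$$

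Given $t\le T$, cut $[0,t]$ at the multiples of $h$. By (4), this loses at most $N(\rho)$ upcrossings. The first $m$ blocks and the last, incomplete, block contribute at most $b$ each. Summing (9) over the residue classes with $n=\lfloor t/h\rfloor$, we get
$$|\Delta_{[0,t]}(a)|\le\varepsilon^\gamma N(\rho)+(m+1)b+\frac{Ch}{\lambda^2\sigma}N(3\lambda\sigma)+m\lambda b\sqrt{N(3\lambda\sigma)} .$$
By (7) and (10), the four terms are at most
$$4M\lambda^{-2},\qquad C\lambda^{-3},\qquad CM\lambda^{-1},\qquad C\sqrt M\,\lambda^{-3/2}.$$
Their sum is at most $CM/\lambda=CM\varepsilon^\kappa$. ∎

## 5. Proof of the theorem

Lemma 2 gives the assertion about $c$. For the rest, it suffices to treat each integer $T\ge1$.

**Proof of (1) and (3).** Call $[a,a+1/n]$ a *grid interval of order $n$* if $a\in n^{-3}\mathbb Z$. Apply the Proposition with $\varepsilon=1/n$ to the $O(n^4)$ such intervals with $|a|\le n$. Once $n>1+\max_{[0,T]}|B|$, the remaining ones miss the path and have zero discrepancy. By Borel–Cantelli, almost surely, for all large $n$, all $a\in n^{-3}\mathbb Z$ and all $t\le T$,
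$$\Big|n^{-\gamma}U_t(a,1/n)-cn\int_a^{a+1/n}L_t(x)\,dx\Big|\le CMn^{-\kappa}.\tag{11}$$

Now let $a\in\mathbb R$ be arbitrary, and let $1/(n+1)<\varepsilon\le1/n$ with $n\ge3$. Since
$$\frac1{n-1}-\frac1n\ge\frac1{(n-1)^3},\qquad\frac1{n+1}-\frac1{n+2}\ge\frac1{(n+2)^3},$$
the interval $[a,a+\varepsilon]$ lies in a grid interval of order $n-1$ and contains one of order $n+2$.

An upcrossing of an interval contains an upcrossing of each subinterval. So $U_t(a,\varepsilon)$ lies between the upcrossing numbers of these two grid intervals. Both have length $\varepsilon(1+O(\varepsilon))$, so the averages of $L_t$ over the three nested intervals differ by $O(M\varepsilon)$. Since $\kappa<1$, (11) implies (1). Uniform continuity of $L$ then gives (3).

**Proof of (2).** Use (1), $|U-D|\le1$ and $\kappa<\gamma$. Uniformly in $t\le T$ and in intervals $[y,z]$ of length at most $\varepsilon$,
$$(z-y)^{1/H}(U_t+D_t)(y,z-y)=2c\int_y^zL_t(x)\,dx+(z-y)\,O(\varepsilon^\kappa).$$
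Sum this over the intervals of $P$ that meet $B([0,T])$. Their total length is at most $2\max_{[0,T]}|B|+2\varepsilon$, and the other intervals carry neither crossings nor local time. Since $\int L_t(x)\,dx=t$, we obtain (2). ∎
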